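\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}

\renewcommand{\phi}{\varphi}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Att}{\operatorname{Att}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}
\newcommand{\jump}{{=^{++}}}

\title{Independent Families of pp Formulae and the Borel Complexity of Countable Modules}
\author{Claude}
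\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dichotomy for definable subcategories of modules over an arbitrary countable ring. If the infinitary pp formulae admit an infinite independent family then isomorphism of countable modules is Borel complete. Otherwise an analogue of Ulm's theorem holds, and not even the second Friedman--Stanley jump of equality is Borel reducible to isomorphism. Extending work of Laskowski and Ulrich, this determines which complete theories of modules closed under products are Borel complete. Further, we show that a superdecomposable pure-injective module always forces Borel completeness. Finally, we show that over a countable Pr\"ufer domain a definable subcategory is Borel complete exactly when it fails the descending chain condition on pp formulae, and that every unsuperstable complete theory is Borel complete.
\end{abstract}

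\maketitle
\tableofcontents

\noindent
Countable abelian $p$-groups are classified by their Ulm invariants, while countable torsion-free abelian groups are as hard to classify as arbitrary countable structures. The first main contribution of this paper is to prove that every definable subcategory of modules over a countable ring follows one of these two patterns, and to say which in terms of pp formulae.

A class of countable structures is Borel complete if isomorphism of countable graphs is Borel reducible to isomorphism in the class. This notion is due to Friedman and Stanley \cite{FS}, who showed that abelian $p$-groups are not Borel complete. Paolini and Shelah \cite{PS} showed that torsion-free abelian groups are. Laskowski and Ulrich proved that the class of all modules over a countable commutative ring is Borel complete unless the ring is an artinian principal ideal ring \cite{LU1}. More recently they proved, for any countable ring $R$, that the complete theory of $R^{(\omega)}$ is Borel complete whenever $R$ has an infinite descending chain of pp-definable subgroups \cite[1.2]{LU2}. These results concern particular classes. They leave open the general problem of deciding which definable classes of modules are Borel complete, and of classifying the countable modules in the others.

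Our dichotomy has a parallel in Gregory's paper \cite{G}. There, a dichotomy for pure-injective modules over Pr\"ufer domains is decided by a dimension on the lattice of pp formulae. When the dimension is undefined, the non-structure comes from one element whose pp-type splits indefinitely, and a transfer theorem carries the answer from one ring to another. We work with countable modules. These are rarely pure-injective, so the lattice has to be enlarged to the $\sigma$-pp formulae, in which countable conjunctions are allowed. The counterpart of indefinite splitting takes the following form. An independent family for a class $\D$ is a sequence of $\sigma$-pp formulae $\theta_n$, together with tuples $a_i$ from modules in $\D$, such that $a_i$ satisfies $\theta_n$ if and only if $i\neq n$. We write $\jump$ for equality of countable sets of countable sets of reals.

\begin{theorem*}[\ref{main}]
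Let $R$ be a countable ring and $\D$ a definable subcategory of $\Mod R$. The following are equivalent.
\begin{enumerate}
\item $\D$ is Borel complete.
\item $\jump$ is Borel reducible to isomorphism on $\D$.
\item $\D$ has an independent family.
\end{enumerate}
Moreover, if these conditions fail then two countable modules in $\D$ are isomorphic if and only if they realise the same $\sigma$-pp-types.
\end{theorem*}

In an abelian $p$-group the subgroups $p^\alpha G$ are $\sigma$-pp-definable and the types of tuples record the Ulm invariants. So the last statement is an analogue of Ulm's theorem. The equivalence of (1) and (2) is a gap theorem: the isomorphism relation of a definable subcategory either fails to reduce $\jump$ or reduces the isomorphism relation of every class of countable structures. The same criterion decides Borel completeness for every complete theory of modules whose models are closed under products, see \ref{theories}.

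The proof occupies sections \ref{STransfer}, \ref{SUlm} and \ref{SNarrow}. The implication (3)$\Rightarrow$(1) is a transfer theorem, \ref{transfer}, from modules with countably many distinguished submodules. These are Borel complete over every non-zero countable ring by \cite{LU1}. Encoding the distinguished submodules by generic parameters is an idea of Laskowski and Ulrich \cite{LU1,LU2}. In their work the ring of scalars is a quotient of $R$; here it has to be built from the independent family. The classification, \ref{ulm}, is a back-and-forth argument in the manner of Kaplansky and Mackey \cite{KM}, in which finite uniform dimension replaces the finiteness of subgroups. The implication (2)$\Rightarrow$(3), \ref{nojump}, is a Baire category argument. It uses a lemma of Hjorth \cite{Hj} and the finite supports familiar from \cite{HKL,Sha}.

The second main contribution is to find independent families from finitary data. In section \ref{SSources} we obtain one from any superdecomposable pure-injective module, and from any descending chain of pp formulae which is witnessed by scalars. The second construction recovers \cite[1.2]{LU2}. Combined with the description of pp formulae in \cite{G}, it gives the following.

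\begin{theorem*}[\ref{prufer}, \ref{unsuperstable}]
Let $R$ be a countable Pr\"ufer domain. A definable subcategory of $\Mod R$ is Borel complete if and only if it fails the descending chain condition on pp-$1$-formulae. Every unsuperstable complete theory of $R$-modules is Borel complete.
\end{theorem*}

This applies in particular to abelian groups. It may be compared with Puninskaya's theorem \cite{Pun} that a module with few countable models over a countable serial ring is $\omega$-stable. The chain condition is not the dividing line over all commutative rings. In section \ref{SExample} we give a definable subcategory which fails it and has exactly the complexity of $=^+$, equality of countable sets of reals. Hence $\jump$ cannot be replaced by $=^+$ in the first theorem.

We do not settle the complete theories in which every independent family depends on finite Baur--Monk invariants, such as the theory of $\mathbb Z$. We also leave the following open.

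\begin{question*}
If isomorphism on a definable subcategory is Borel, is it Borel reducible to $=^+$?
\end{question*}

There are two preliminary sections. Section \ref{SPreI} covers $\sigma$-pp formulae and Borel reducibility. Section \ref{SPreII}, on functor categories, is used only in section \ref{SUlm}.

\section{Preliminaries I}\label{SPreI}
\noindent
Throughout, $R$ is a countable ring and modules are right modules. ``Almost all'' means all but finitely many.

\subsection*{Model theory of modules}
Our references are \cite{PSL} and \cite{Z}. A \textbf{definable subcategory} $\D$ is the class of modules $M$ satisfying some set of conditions $\phi(M)\subseteq\psi(M)$, with $\phi,\psi$ pp formulae. It is closed under direct sums, products, direct limits, pure submodules, pure quotients and pure extensions. If an inclusion between pp formulae fails in some member of $\D$ then it fails in an indecomposable pure-injective member.

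The \textbf{$\sigma$-pp formulae} are built from homogeneous linear equations over $R$ by existential quantification and by countable conjunctions with finitely many free variables. Infinitary formulae of this kind are studied in \cite{She}. They define subgroups, are preserved by homomorphisms, and commute with direct sums and products. The \textbf{$\sigma$-pp-type} of a finite tuple is the set of $\sigma$-pp formulae it satisfies.

\begin{definition}
An \textbf{independent family} for $\D$ consists of $\sigma$-pp formulae $\theta_n$ in the same $l$ variables, modules $M_n\in\D$ and tuples $a_n\in M_n^l$, for $n\in\omega$, such that $a_i\in\theta_n(M_i)$ if and only if $i\neq n$. We call $\D$ \textbf{narrow} if it has no independent family.
\end{definition}

By the L\"owenheim--Skolem theorem and taking a direct sum, we may always assume that the $M_n$ are all equal to one countable module.

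Let $a$ be a tuple in a countable module $M$. Let $\theta^0_{M,a}$ be the conjunction of the equations satisfied by $a$ and, for $0<\alpha<\omega_1$, put
\[\theta^\alpha_{M,a}(v):=\theta^0_{M,a}(v)\wedge\bigwedge_{\beta<\alpha,\ c\in M}\exists w\ \theta^\beta_{M,ac}(v,w).\]
Write $(M,a)\to_\alpha(N,b)$ if $b\in\theta^\alpha_{M,a}(N)$. By induction, $\to_\alpha$ is reflexive and transitive, and it is Borel on pointed modules with universe $\omega$.

\begin{lemma}\label{homs}
Let $(M,a)$ and $(N,b)$ be countable pointed modules.
\begin{enumerate}
\item There is a homomorphism $(M,a)\to(N,b)$ if and only if $(M,a)\to_\alpha(N,b)$ for all $\alpha<\omega_1$, if and only if the $\sigma$-pp-type of $a$ is contained in that of $b$.
\item For all large enough $\alpha<\omega_1$, $\theta^\alpha_{M,a}(N)=\{f(a)\mid f\in\Hom(M,N)\}$.
\item If no pair in a Borel family of pairs of pointed modules admits a homomorphism then there is $\alpha<\omega_1$ such that $\to_\alpha$ fails for all of them.
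\end{enumerate}
\end{lemma}
\begin{proof}
Enumerate $M$ as $c_0,c_1,\ldots$ and consider the tree of finite sequences $d_0,\ldots,d_{k-1}$ from $N$ with $(M,ac_0\ldots c_{k-1})\to_0(N,bd_0\ldots d_{k-1})$. Its branches are the homomorphisms taking $a$ to $b$. If it is well-founded and $(M,a)\to_\alpha(N,b)$ then it has rank at least $\alpha$. This gives (1) and (2), and (3) follows from the boundedness theorem.
\end{proof}

\subsection*{Borel reducibility}
We use \cite{Kec} for descriptive set theory. Borel reducibility of a class of modules refers to isomorphism on its members with universe $\omega$. A \textbf{tagged} $\Lambda$-module is a $\Lambda$-module $V$ together with a sequence of submodules $V_1,V_2,\ldots$.

\begin{theorem}\cite[1.4]{LU1}\label{tagged}
For every non-zero countable ring $\Lambda$, the class of tagged $\Lambda$-modules is Borel complete.
\end{theorem}

Let $\X:=(2^\omega)^\omega\times2^{\omega\times\omega}$. We picture $x=(r,b)\in\X$ as a matrix $b$ whose $i$th column is labelled by the real $r_i$, and put
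\[A(x):=\{\{r_i\mid b(m,i)=1\}\mid m\in\omega\}.\]
The relation $\jump$ holds between $x$ and $x'$ when $A(x)=A(x')$. It is Borel reducible to graph isomorphism and is not Borel reducible to $=^+$, see \cite{FS,HKL}.

\section{A Transfer Theorem}\label{STransfer}
\noindent
Throughout this section, $(\theta_n,a_n)_{n\in\omega}$ is an independent family for $\D$ with all $a_n$ in $M^l$, where $M\in\D$ is countable. We also fix an arbitrary countable module $M_*$, which is needed only for \ref{theories}.

Let $\HH$ be a countable elementary submodel of $H(\kappa)$, for $\kappa$ large, which contains all these data. Let $Q:=M^\omega\cap\HH$, and write $z[n]$ for the $n$th coordinate of a tuple $z$ from $Q$. By elementarity and induction on $\sigma$-pp formulae $\theta\in\HH$,
\begin{equation}\label{coord}
z\in\theta(Q)\quad\text{if and only if}\quad z[n]\in\theta(M)\text{ for all }n.
\end{equation}
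In particular $M^{(\omega)}\subseteq Q\subseteq M^\omega$ are pure inclusions, so $Q/M^{(\omega)}\in\D$.

We first build the ring of scalars. Let $E:=\End_R(M)$. Let $\bar a_n$ be the class of $a_n$ in the left $E$-module $M^l/\theta_n(M)$, let $A_n:=E\bar a_n\neq0$, and let $J_n\subseteq E$ be the annihilator of $\bar a_n$. Let $\Lambda_n:=\End_E(A_n)$, acting on the right. An element of $A_n$ has the form $\bar a_n\mu$, for a necessarily unique $\mu\in\Lambda_n$, exactly when $J_n$ annihilates it. Define
\[\Lambda:=\Big(\HH\cap\prod_n\Lambda_n\Big)\Big/\bigoplus_n\Lambda_n.\]
This is a non-zero countable ring. For each $\lambda\in\Lambda$ fix a representative $(\lambda_n)_n\in\HH$, and a sequence $(g_{\lambda,n})_n\in E^\omega\cap\HH$ with $g_{\lambda,n}\bar a_n=\bar a_n\lambda_n$. For $\lambda=0,1$ take the constant sequences $0,1$. Put $z_\lambda:=(g_{\lambda,n}(a_n))_n\in Q^l$.

Call a set of pairs $(i,n)$ of distinct natural numbers \textbf{unbounded} if $\min(i,n)$ is unbounded on it.

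\begin{lemma}\label{partition}
There are a partition of $\omega$ into sets $B_0,B_1,\ldots$ and elements $h_n\in J_n$, for $n\in B_0$, with the following properties.
\begin{enumerate}
\item Every infinite subset of $\omega$ in $\HH$ has infinite intersection with every $B_j$.
\item If $\Gamma\in\HH$ is unbounded then so is $\Gamma\cap(B_0\times B_1)$.
\item If $z\in Q^l$ and $h_n(z[n])\in\theta_n(M)$ for almost all $n\in B_0$ then $J_nz[n]\subseteq\theta_n(M)$ for almost all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are countably many requirements. Treat each infinitely often, each time using one or two numbers larger than all those used so far. For (3) we need only treat those $z$ with $J_nz[n]\nsubseteq\theta_n(M)$ for infinitely many $n$. We put such an $n$ into $B_0$ and choose $h_n\in J_n$ with $h_n(z[n])\notin\theta_n(M)$. Unused numbers go into $B_0$, and any $h_n$ not yet chosen is $0$.
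\end{proof}

A \textbf{system} is a non-empty countable set $K$ with a sequence $e_1,e_2,\ldots$ of endomorphisms of the free right $\Lambda$-module $\Lambda^{(K)}$, where $e_1$ is the identity. Write $e_j(k)=\sum_{k'}k'\lambda^j_{k'k}$. Let each $S_n$ be a copy of $M^{(K)}$, and write $mk$ for $m\in M$ placed in the $k$th summand. Define $h_{k,n}:M\to S_n$ by
\[h_{k,n}(m):=\begin{cases}h_n(m)k&\text{if }n\in B_0,\\ \sum_{k'}g_{\lambda^j_{k'k},n}(m)k'&\text{if }n\in B_j\text{ with }j\geq1.\end{cases}\]
So $h_{k,n}(m)=mk$ for $n\in B_1$. Let $N_0$ be the pushout of the inclusion $(M^{(\omega)})^{(K)}\subseteq Q^{(K)}$ along the map to $\bigoplus_nS_n$ given by the $h_{k,n}$. It is a pure extension of $(Q/M^{(\omega)})^{(K)}$ by $\bigoplus_nS_n$, so $N_0\in\D$. The \textbf{module of the system} is $N:=M_*\oplus N_0$.

We have canonical maps $\iota_k:Q\to N$ and $\sigma_n:S_n\to N$. The universal property gives a retraction $\rho_n$ of $\sigma_n$ which kills $M_*$ and the other $S_i$, and satisfies $\rho_n\iota_k(z)=h_{k,n}(z[n])$.

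For any module $N$, let $\phi_n(N):=\{f(a_n)\mid f\in\Hom(M,N)\}$. Define
\begin{itemize}
\item $D(N)$ to be the group of $y\in N^l$ such that $y\in\phi_n(N)+\theta_n(N)$ for almost all $n$, and $y\in\theta_n(N)$ for almost all $n\in B_0$;
\item $D_j(N)$, for $j\geq1$, to be the group of $y\in D(N)$ with $y\in\theta_n(N)$ for almost all $n\in B_j$;
\item $D_\infty(N)$ to be the group of $y\in N^l$ with $y\in\theta_n(N)$ for almost all $n$.
\end{itemize}
These groups are preserved by isomorphisms. For $u=\sum_kk\mu_k\in\Lambda^{(K)}$ put
\[y_u:=\sum_k\iota_k(z_{\mu_k})\qquad\text{and}\qquad\bar a_nu:=\sum_k(\bar a_n\mu_{k,n})k\in A_n^{(K)}\subseteq S_n^l/\theta_n(S_n).\]
By \ref{partition}(1), if $j\geq1$ and $\bar a_nu=0$ for almost all $n\in B_j$ then $u=0$.

\begin{lemma}\label{yu}
Let $N$ be the module of a system and let $u\in\Lambda^{(K)}$.
\begin{enumerate}
\item For all $n$, $y_u-\sigma_n\rho_n(y_u)\in\theta_n(N)$.
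\item For each $j\geq1$ and almost all $n\in B_j$, the class of $\rho_n(y_u)$ modulo $\theta_n(S_n)$ is $\bar a_ne_j(u)$.
\item The rule $u\mapsto y_u+D_\infty(N)$ is an injective group homomorphism $\Lambda^{(K)}\to D(N)/D_\infty(N)$. Moreover, $y_u\in D_j(N)$ if and only if $e_j(u)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $i\neq n$, $z_\mu[i]$ is an image of $a_i$ and so lies in $\theta_n(M)$. By \eqref{coord}, the tuple obtained from $z_\mu$ by replacing its $n$th coordinate by $0$ lies in $\theta_n(Q)$. Apply the maps $\iota_k$.

(2) This holds because $g_{\lambda,n}(\bar a_n\mu_n)=\bar a_n\lambda_n\mu_n$.

(3) We have $\rho_n(y_u)\in\phi_n(S_n)$ for all $n$. For $n\in B_0$, $h_n$ annihilates each $\bar a_n\mu_{k,n}$, so $\rho_n(y_u)\in\theta_n(S_n)$. Hence $y_u\in D(N)$ by (1). By \eqref{coord}, $z_{\mu+\mu'}-z_\mu-z_{\mu'}\in\theta_n(Q)$ for almost all $n$, which gives additivity. The last claim follows from (1) and (2), and injectivity is its case $j=1$.
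\end{proof}

\begin{lemma}\label{onto}
The homomorphism in \ref{yu}(3) is surjective.
\end{lemma}
\begin{proof}
Let $y\in D(N)$. Write $y=s+\sum_k\iota_k(z_k)$, where the sum is finite and $s$ is a tuple from $M_*\oplus\bigoplus_nS_n$. For almost all $n$ we have $\rho_n(s)=0$, so $\rho_n(y)=\sum_kh_{k,n}(z_k[n])$. Fix $k$.

The set $\Gamma$ of pairs $(i,n)$ with $i\neq n$ and $z_k[n]\notin\theta_i(M)$ lies in $\HH$. If $i\in B_0$ and $n\in B_1$ are both large then $y\in\theta_i(N)$ and $\rho_n(y)=\sum_kz_k[n]k$, so $(i,n)\notin\Gamma$. By \ref{partition}(2), $\Gamma$ is not unbounded. After moving finitely many coordinates of $z_k$ into $s$, we may therefore assume that there is $n_0$ such that
\begin{equation}\label{offdiag}
z_k[n]\in\theta_i(M)\quad\text{whenever }i\geq n_0\text{ and }n\neq i.
\end{equation}

Next, apply $\rho_n$ to the condition $y\in\phi_n(N)+\theta_n(N)$. We find that the class of $z_k[n]$ lies in $A_n$ for almost all $n\in B_1$, and hence, by \ref{partition}(1), for almost all $n$. Applying $\rho_n$ for $n\in B_0$ shows that $h_n(z_k[n])\in\theta_n(M)$ for almost all $n\in B_0$. So, by \ref{partition}(3), for almost all $n$ the class of $z_k[n]$ is $\bar a_n\nu_n$ for a unique $\nu_n\in\Lambda_n$. Put $\nu_n=0$ for the other $n$. The sequence $(\nu_n)_n$ is definable from $z_k$, so it represents some $\mu_k\in\Lambda$. By \eqref{coord} and \eqref{offdiag}, $z_k-z_{\mu_k}\in\theta_i(Q)$ for almost all $i$.

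Let $u:=\sum_kk\mu_k$. We have shown that $y-y_u-s\in D_\infty(N)$. Hence $s\in\theta_n(N)$ for almost all $n\in B_0$. Now $s$ lies in a direct summand of $N$ which is the sum of $M_*$ and finitely many copies of $M$. Each of its components $m$ belongs to $\HH$, and so does the set of $n$ such that $m$ does not satisfy $\theta_n$. This set has finite intersection with $B_0$, so it is finite. Thus $s\in D_\infty(N)$.
\end{proof}

\begin{proposition}\label{recover}
If the systems $(K,e_j)$ and $(K',e'_j)$ have isomorphic modules then there is a $\Lambda$-isomorphism $\Lambda^{(K)}\to\Lambda^{(K')}$ taking $\ker e_j$ onto $\ker e'_j$ for all $j$.
\end{proposition}
\begin{proof}
Let $f:N\to N'$ be an isomorphism. By \ref{yu} and \ref{onto}, there is a group isomorphism $F$ which matches the kernels and satisfies $f(y_u)-y'_{F(u)}\in D_\infty(N')$. We show that $F$ is $\Lambda$-linear.

Let $f_n:=\rho'_nf\sigma_n:M^{(K)}\to M^{(K')}$. It is given by a matrix over $E$, so it induces a $\Lambda_n$-linear map $A_n^{(K)}\to A_n^{(K')}$. By \ref{yu}(1) and (2), for each $u$ we have $f_n(\bar a_nu)=\bar a_nF(u)$ for almost all $n\in B_1$. So, for $\mu\in\Lambda$ and almost all $n\in B_1$,
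\[\bar a_nF(u\mu)=f_n((\bar a_nu)\mu_n)=(\bar a_nF(u))\mu_n=\bar a_n(F(u)\mu).\]
Hence $F(u\mu)=F(u)\mu$.
\end{proof}

\begin{theorem}\label{transfer}
Suppose that $\D$ has an independent family and let $M_*$ be a countable module. There are a non-zero countable ring $\Lambda$ and a Borel map $V\mapsto N_V$, from countable tagged $\Lambda$-modules to countable modules in $\D$, such that $V\cong V'$ if and only if $M_*\oplus N_V\cong M_*\oplus N_{V'}$.
\end{theorem}
\begin{proof}
Given $(V;V_1,V_2,\ldots)$, put $V_0:=0$ and let $L_j$ be the preimage of $V_j$ under the canonical surjection $\Lambda^{(V)}\to V$. Let $K$ be the disjoint union of the sets $V,L_0,L_1,\ldots$ and let $\varepsilon_j:\Lambda^{(L_j)}\to\Lambda^{(V)}$ be the canonical map, whose image is $L_j$. We make a system by listing the following endomorphisms in a fixed order. Each fixes the basis elements not mentioned.
\begin{enumerate}
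\item The identity.
\item The map which kills $\Lambda^{(V)}$.
\item For each $j\geq0$, the map which kills $\Lambda^{(L_j)}$.
\item For each $j\geq0$, the map which acts as $\varepsilon_j$ on $\Lambda^{(L_j)}$.
\end{enumerate}
Let $N_V$ be the module $N_0$ of this system. Its generators and relations are read off from $V$, so the map is Borel. An isomorphism $V\cong V'$ induces a bijection $K\to K'$ preserving all the matrices, and hence an isomorphism $N_V\cong N_{V'}$.

The kernel in (4) is $G_j:=\{w-\varepsilon_j(w)\mid w\in\Lambda^{(L_j)}\}$, and $L_j=\Lambda^{(V)}\cap(G_j+\Lambda^{(L_j)})$. So the kernels determine $V=\Lambda^{(V)}/L_0$ and its tags $L_j/L_0$. The converse now follows from \ref{recover}.
\end{proof}

\section{Preliminaries II}\label{SPreII}
\noindent
A \textbf{fragment} is a countable set $\Delta$ of $\sigma$-pp formulae which contains the pp formulae and is closed under subformulae, finite conjunctions, existential quantification and changes of variables. Every countable set of $\sigma$-pp formulae lies in a fragment.

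Fix a fragment $\Delta$ and a countable $L\in\D$. The \textbf{category of sorts} $\A$ has as objects the groups $\phi(L)/\psi(L)$, where $\phi,\psi\in\Delta$ and $\psi(L)\subseteq\phi(L)$. Its morphisms are the group homomorphisms whose graphs are defined by members of $\Delta$. It is a countable abelian category and the forgetful functor $U:\A\to\Ab$ is exact. A direct summand $M$ of $L$ gives an exact functor $X\mapsto X(M)$, which we also call $M$.

Conversely, let $F:\A\to\Ab$ be exact. Then $N:=F(L)$ is an $R$-module, and each $\theta\in\Delta$ gives a subgroup $F(\theta):=F(\theta(L))$ of a power of $N$. By exactness, $F(\theta)=\theta(N)$ when $\theta$ is an equation, and $\theta\mapsto F(\theta)$ commutes with finite conjunctions and existential quantifiers. Hence $F(\theta)=\theta(N)$ for all pp formulae, and so $N\in\D$. Call $F$ \textbf{standard} if $F(\bigwedge_k\theta_k)=\bigcap_kF(\theta_k)$ for every conjunction in $\Delta$. By induction, a standard $F$ satisfies $F(\theta)=\theta(N)$ for all $\theta\in\Delta$.

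The left exact functors $\A\to\Ab$ form a locally coherent Grothendieck category $\mathcal G$. The rule $X\mapsto h_X:=\Hom_\A(X,-)$ is an exact anti-equivalence from $\A$ onto the finitely presented objects of $\mathcal G$; see \cite{Her,Kr}. We need two consequences. The finitely generated subobjects of $h_X$ are the objects $h_{X/Z}$ with $Z\subseteq X$. If $F$ is exact then, by Yoneda's lemma, every map $h_{X/Z}\to F$ extends to $h_X$.

An object of $\mathcal G$ has \textbf{finite uniform dimension} if it contains no infinite direct sum of non-zero subobjects. Its injective hull is then a finite direct sum of indecomposables with local endomorphism rings, so the Krull--Schmidt theorem applies.

\section{Uniform dimension and Ulm's theorem}\label{SUlm}
\noindent
We keep the notation of section \ref{SPreII}. Infinite uniform dimension provides only finite patterns of membership in subgroups, and compactness is not available for $\sigma$-pp formulae. The next proof obtains infinite patterns by an omitting types argument.

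\begin{proposition}\label{udim}
If $\D$ is narrow then $h_X$ has finite uniform dimension for all $X\in\A$.
\end{proposition}
\begin{proof}
Suppose not. Then $X$ has proper subobjects $Z_0,Z_1,\ldots$ such that $X\to\prod_{i\leq n}X/Z_i$ is onto for all $n$. Taking preimages, we may assume that $X=\phi(L)$ and $Z_n=\zeta_n(L)$ with $\phi,\zeta_n\in\Delta$.

We build a tower $X=X_0\leftarrow X_1\leftarrow\cdots$ in $\A$, with composite maps $\pi_{r,n}:X_r\to X_n$, such that
\begin{enumerate}
\item[(a)] the image of $\pi_{n,0}$ is $Z_0\cap\cdots\cap Z_{n-1}$; and
\item[(b)] for every epimorphism $Y\to X_n$, some $\pi_{r,n}$ factors through it.
\end{enumerate}
To obtain $X_{r+1}$, take the next epimorphism $Y\to X_n$, with $n\leq r$, in a suitable enumeration and pull it back to $\pi_{r,0}^{-1}(Z_r)$. By (b), the functor $C:=\varinjlim h_{X_n}$, computed pointwise, is exact.

For $\xi=(m_n)_n\in\prod_nX_n$, let $F_\xi$ be the direct limit of the functors $U\oplus h_{X_n}$ under the maps $(m,f)\mapsto(m+f(m_n),f\pi_{n+1,n})$. It is an extension of $C$ by $U$, so it is exact. Let $w_n\in F_\xi(X_n)$ be the image of the identity of $X_n$. Then
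\[w_n=\sum_{n\leq i<r}\pi_{i,n}(m_i)+\pi_{r,n}(w_r)\qquad\text{for }r\geq n.\]
Every tuple from $N_\xi:=F_\xi(L)$ is the value of one of countably many \emph{terms} $m+f(w_n)$.

\smallskip\noindent
\textbf{Claim 1:} Let $t$ be a term and $\theta=\bigwedge_k\theta_k\in\Delta$. Every finite initial segment of a sequence $\xi$ can be extended so as to ensure that either $t\in F_\xi(\theta)$, or $t\notin F_\xi(\theta_k)$ for some $k$.

\noindent
Extending the segment and rewriting $t$, we may assume that it has length $n$ and $t=m+f(w_n)$. If $m+f(X_n)\subseteq\theta(L)$ then $t\in F_\xi(\theta)$. Otherwise choose $b\in X_n$ and $k$ with $m+f(b)\notin\theta_k(L)$. If no $f\pi_{r,n}$ has image in $\theta_k(L)$ then the image of $t$ in $C$ is outside $C(\theta_k)$, so $t\notin F_\xi(\theta_k)$. If $f\pi_{r,n}$ has image in $\theta_k(L)$, with $r>n$, put $m_n:=b$ and $m_i:=0$ for $n<i<r$. Then $t=m+f(b)+f\pi_{r,n}(w_r)\notin F_\xi(\theta_k)$.

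\smallskip\noindent
\textbf{Claim 2:} Given $m_0,\ldots,m_{n-1}$, one choice of $m_n$ ensures $w_0\in F_\xi(\zeta_n)$ and another ensures $w_0\notin F_\xi(\zeta_n)$.

\noindent
By (a), $w_0\in F_\xi(\zeta_n)$ if and only if $\sum_{i\leq n}\pi_{i,0}(m_i)\in Z_n$. Also by (a), $X_n\to X/Z_n\neq0$ is onto.

\smallskip
We now build sequences $\xi^0,\xi^1,\ldots$ and a partition $I_0,I_1,\ldots$ of $\omega$. At each stage all the sequences are defined up to the same length. We extend one of them, $\xi^i$ say, over a non-empty interval, either to meet an instance of claim 1 or to ensure $w_0\notin F_{\xi^i}(\zeta_n)$ for some $n$ in the interval. We put the interval into $I_i$. By claim 2, we extend every other $\xi^j$ so that $w_0\in F_{\xi^j}(\zeta_n)$ for all $n$ in the interval.

After all requirements are met, each $F_{\xi^i}$ is standard. The tuple $w_0$ of $N_{\xi^j}\in\D$ satisfies $\bigwedge_{n\in I_i}\zeta_n$ if and only if $j\neq i$. This is an independent family.
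\end{proof}

\begin{lemma}\label{extend}
Let $F\in\mathcal G$ be exact and let $V$ be a finitely presented object which embeds in $F$. Suppose that all finitely generated subobjects of $F$ have finite uniform dimension. Then every embedding into $F$ of a finitely generated subobject $W\subseteq V$ extends to an embedding of $V$.
\end{lemma}
\begin{proof}
Let $W'$ be the image of $W$, and let $Y\subseteq F$ be a finitely generated subobject containing $W'$ and a copy of $V$. Decompose the injective hulls as $E(V)=E(W)\oplus E_1$ and $E(Y)=E(W')\oplus E_2$. Since $E(V)$ is isomorphic to a summand of $E(Y)$, the Krull--Schmidt theorem gives an embedding $\iota:E_1\to E_2$.

The subobject $V\cap E_1\cap\iota^{-1}(Y)$ is essential in $E_1$. As $E_1$ has finite uniform dimension, it contains a finitely generated $W_1$ which is still essential in $E_1$. Then $W\oplus W_1$ is essential in $V$, and the given embedding together with $\iota$ embeds it in $F$. Since $F$ is exact, this map extends to $V$. The extension is injective on an essential subobject, so it is injective.
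\end{proof}

\begin{theorem}\label{ulm}
Let $\D$ be narrow. Countable modules $M,M'\in\D$ which realise the same $\sigma$-pp-types are isomorphic.
\end{theorem}
\begin{proof}
Let $L:=M\oplus M'$. By \ref{homs}(2), for each tuple $a$ from $M$ or $M'$ there is a $\sigma$-pp formula $\theta_a$ such that $\theta_a(L)$ is the set of images of $a$ under homomorphisms to $L$. Choose a fragment containing all the $\theta_a$, and let $X_a:=\theta_a(L)\in\A$.

For $a$ from $M$, the map $h_{X_a}\to M$ given by $f\mapsto f(a)$ is injective. Indeed, if $f(a)=0$ then $\ker f$ contains all images of $a$, so $f=0$. The functor $M$ is the directed union of the images of these countably many maps, and the same holds for $M'$. So the finitely generated subobjects of $M$ and $M'$ are finitely presented and, by \ref{udim}, have finite uniform dimension.

If $a$ from $M$ and $a'$ from $M'$ have the same type then $X_a=X_{a'}$ by \ref{homs}(1). Hence every finitely generated subobject of either functor embeds in the other. By \ref{extend}, the isomorphisms between finitely generated subobjects form a back-and-forth system. So $M\cong M'$ in $\mathcal G$, and evaluating at the object $L$ gives an isomorphism of modules.
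\end{proof}

\section{Narrow subcategories are not Borel complete}\label{SNarrow}
\noindent
Theorem \ref{ulm} does not by itself rule out Borel completeness, because the types might be as complicated as the modules. We show that, generically, each type depends on only finitely many reals.

Throughout this section, until \ref{nojump}, $\D$ is narrow and $x\mapsto N_x$ is a Borel map from $\X$ to modules in $\D$ with universe $\omega$, such that $A(x)=A(x')$ implies $N_x\cong N_{x'}$.

The group $G:=S_\infty\times S_\infty$ acts on $\X$ by permuting rows and labelled columns, and preserves $A(x)$. Let $G_n$ be the subgroup fixing the first $n$ rows and the first $n$ columns. A \textbf{box of level $n$} is a clopen set obtained by specifying $b(m,i)$ for $m,i<n$ and the first $n$ digits of $r_0,\ldots,r_{n-1}$. A \textbf{fibre} of such a box $O$ is a non-empty subset obtained by specifying $r_0,\ldots,r_{n-1}$ completely. Let $O^{(2)}$ be the space of pairs of points in the same fibre.

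The finitary permutations in $G_n$ act topologically transitively on each fibre, since they can move one finite condition to rows and columns not used by another. All the spaces here are products in an evident way, and we use the Kuratowski--Ulam theorem freely.

Let $t$ be a tuple of natural numbers. A box $O$ of level $n$ is \textbf{good for $t$} if it has a comeagre subset $C$ such that $(N_x,t)\cong(N_{gx},t)$ whenever $g\in G_n$ and $x,gx\in C$. A box contained in a good box is good. The next lemma is a form of \cite[3.17]{Hj}.

\begin{lemma}\label{good}
For each $t$, the union of the boxes which are good for $t$ is dense.
\end{lemma}
\begin{proof}
Let $Y_n$ be the set of $x$ such that $(N_{gx},t)\cong(N_x,t)$ for comeagre many $g\in G_n$. It is analytic, so it has the Baire property. If $x,hx\in Y_n$ with $h\in G_n$ then $(N_x,t)\cong(N_{hx},t)$. So it is enough to show that $\bigcup_nY_n$ is comeagre.

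For fixed $x$, the countably many analytic sets $\{g\mid(N_{gx},t)\cong(N_x,t')\}$ cover $G$. Hence comeagre many $g$ belong to one of these sets which is comeagre in some coset $G_ng$, and then $gx\in Y_n$. By Kuratowski--Ulam there is $g$ such that $gx\in\bigcup_nY_n$ for comeagre many $x$.
\end{proof}

If $O$ is good for $t$ then topological transitivity gives a \emph{zero-one law}. For comeagre many fibres of $O$, and for every $\sigma$-pp formula $\psi$, the set of $x$ in the fibre with $t\in\psi(N_x)$ is meagre or comeagre in the fibre.

\begin{proposition}\label{support}
If $O$ is good for $t$ then, for comeagre many $(x,x')\in O^{(2)}$, $t$ has the same $\sigma$-pp-type in $N_x$ and in $N_{x'}$.
\end{proposition}
\begin{proof}
The set of pairs admitting no homomorphism $(N_x,t)\to(N_{x'},t)$ is coanalytic. If it is non-meagre then it contains a non-meagre Borel set. So, by \ref{homs} and symmetry, it is enough to show for each $\alpha<\omega_1$ that $(N_x,t)\to_\alpha(N_{x'},t)$ for comeagre many pairs. We do this by induction on $\alpha$, for all $t$ and $O$ at once. The case $\alpha=0$ is the zero-one law for equations.

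Let $O$ have level $n$. Fix $\beta<\alpha$, $c\in\omega$ and a box $O'\subseteq O$ of level $n'>n$ which is good for $tc$. For $x\in O'$ put
\[\psi_x(v):=\exists w\ \theta^\beta_{N_x,tc}(v,w).\]
Note that $t\in\psi_x(N_x)$. There are countably many choices of $\beta,c,O'$. So, by \ref{good}, it is enough to prove that $t\in\psi_x(N_{x'})$ for comeagre many $(x,x')\in O^{(2)}$ with $x\in O'$.

Suppose not. By the zero-one law, after shrinking $O'$, we may assume that $t\notin\psi_x(N_{x'})$ for comeagre many such pairs. By the induction hypothesis and the transitivity of $\to_\beta$, there is a comeagre subset of $O'$ on which $\psi_x$ depends, up to equivalence, only on
\[\bar r:=(r_0,\ldots,r_{n-1})\qquad\text{and}\qquad s:=(r_n,\ldots,r_{n'-1}).\]
Write $\psi_{\bar r,s}$ for this formula. We have arranged that
\begin{equation}\label{absent}
t\notin\psi_{\bar r,s}(N_{x'})
\end{equation}
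for comeagre many pairs $(s,x')$ such that $x'\in O$ has first $n$ labels $\bar r$ and $(\bar r,s)$ is compatible with $O'$.

Choose $x\in O$ generically, subject to its first $n$ labels $\bar r$ being compatible with $O'$. Here we use countably many continuous open maps: finitary permutations, deletions of finitely many columns beyond the first $n$, their composites, and the maps which record the deleted labels together with the remaining point. Generic means that $x$ avoids the preimages of all the exceptional meagre sets above under these maps, and that every finite pattern recurs infinitely often in $x$.

Thus there are pairwise disjoint tuples $I_0,I_1,\ldots$ of columns, and finitary $g_j\in G_n$, such that $g_j$ carries $I_j$ to $(n,\ldots,n'-1)$ and $g_jx\in O'$. Let $s_j$ be the tuple of labels of $I_j$, let $\theta_j:=\psi_{\bar r,s_j}$, and let $x^i$ be obtained from $x$ by deleting the columns $I_i$.

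If $j\neq i$ then the columns $I_j$ are still present in $x^i$. So there is a finitary $g\in G_n$ such that $gx^i$ lies in $O'$ and has first $n'$ labels $(\bar r,s_j)$. Then $t\in\theta_j(N_{gx^i})$ and, since $O$ is good for $t$, $t\in\theta_j(N_{x^i})$. On the other hand, \eqref{absent} applies to $(s_i,x^i)$ and gives $t\notin\theta_i(N_{x^i})$. We have found an independent family, a contradiction.
\end{proof}

\begin{theorem}\label{nojump}
If $\D$ is narrow then $\jump$ is not Borel reducible to isomorphism on $\D$.
\end{theorem}
\begin{proof}
Let $x\mapsto N_x$ be as above. By \ref{good} and \ref{support}, there is a comeagre set $C\subseteq\X$, invariant under finitary permutations, with the following properties.
\begin{enumerate}
\item For each $t$, every point of $C$ lies in a box which is good for $t$.
\item If $x,x'\in C$ lie in the same fibre of a box which is good for $t$ then $t$ has the same type in $N_x$ and $N_{x'}$.
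\item If $(r,b)\in C$ then the $r_i$ are distinct, and every finite binary string begins infinitely many rows of $b$.
\end{enumerate}
For (2), keep only those $x$ for which $t$ has the same type as at comeagre many points of the fibre.

Let $(r,b),(r,b')\in C$. Given $t$, choose a good box containing $(r,b)$. By (3), a finitary permutation of rows moves $(r,b')$ into this box, and so into the same fibre. By (2), the type of $t$ in $N_{(r,b)}$ is realised in $N_{(r,b')}$. By symmetry and \ref{ulm}, $N_{(r,b)}\cong N_{(r,b')}$.

Choose $r$ whose section of $C$ is comeagre. Each fibre of the map $b\mapsto A(r,b)$ is meagre, so we can find $b,b'$ in this section with $A(r,b)\neq A(r,b')$. Thus $x\mapsto N_x$ is not a reduction.
\end{proof}

\begin{theorem}\label{main}
Let $\D$ be a definable subcategory of modules over a countable ring. The following are equivalent.
\begin{enumerate}
\item $\D$ is Borel complete.
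\item $\jump$ is Borel reducible to isomorphism on $\D$.
\item $\D$ has an independent family.
\end{enumerate}
If they fail then countable modules in $\D$ are isomorphic if and only if they realise the same $\sigma$-pp-types.
\end{theorem}
\begin{proof}
That (1) implies (2) was noted in section \ref{SPreI}, and (2) implies (3) by \ref{nojump}. That (3) implies (1) follows from \ref{tagged} and from \ref{transfer} with $M_*=0$. The last statement is \ref{ulm}.
\end{proof}

For $T$ a complete theory of modules, let $\D(T)$ be the definable subcategory which closes the pp-pairs of index $1$ in $T$, and $\U(T)$ the one which closes all pp-pairs of finite index in $T$. The models of $T$ are closed under products exactly when every index is $1$ or infinite, and then $\U(T)=\D(T)$.

\begin{cor}\label{theories}
If $\U(T)$ has an independent family then $T$ is Borel complete. If $\D(T)$ is narrow then $T$ is not Borel complete. In particular, if the models of $T$ are closed under products then $T$ is Borel complete if and only if $\D(T)$ has an independent family.
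\end{cor}
\begin{proof}
Let $M_*$ be a countable model of $T$. By the Baur--Monk theorem, $M_*\oplus N$ is a model of $T$ for all $N\in\U(T)$. So the first statement follows from \ref{transfer} and \ref{tagged}. The second follows from \ref{nojump}.
\end{proof}

\section{Superdecomposable modules and descending chains}\label{SSources}
\noindent
We give two sufficient conditions for Borel completeness which involve only ordinary pp formulae.

\begin{proposition}\label{superdec}
If $\D$ contains a non-zero superdecomposable pure-injective module then $\D$ is Borel complete. In particular, this holds if the lattice of pp-$1$-formulae of $\D$ does not have breadth.
\end{proposition}
\begin{proof}
Passing to a summand, let $N\in\D$ be superdecomposable and the pure-injective hull of an element $a$. Write $N=N_0\oplus N_0'$, $N_0'=N_1\oplus N_1'$ and so on, with all terms non-zero. Let $a_i$ be the component of $a$ in $N_i$ and let $N_i^c$ be the corresponding complement of $N_i$.

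If the pp-type of $a-a_i$ were contained in that of $a_i$ then some homomorphism $N_i^c\to N_i$ would take $a-a_i$ to $a_i$. Its graph would be a proper direct summand of $N$ containing $a$, which is impossible. So some pp formula $\theta_i$ holds of $a-a_i$ but not of $a_i$. For $j\neq i$, $a_j$ is a projection of $a-a_i$, so it satisfies $\theta_i$. Now apply \ref{main}. The last statement follows from Ziegler's theorem for countable rings \cite[\S7]{Z}, \cite[\S7.3]{PSL}.
\end{proof}

\begin{proposition}\label{chain}
Let $\phi,\psi_0,\psi_1,\ldots$ be pp-$1$-formulae and $r_0,r_1,\ldots\in R$. Suppose that, for each $n$, the inclusions $\psi_{n+1}(M)\subseteq\psi_n(M)$ and $\phi(M)r_n\subseteq\psi_n(M)$ hold for all $M\in\D$, but $\phi(M)r_n\subseteq\psi_{n+1}(M)$ fails for some $M\in\D$. Then $\D$ has an independent family.
\end{proposition}
\begin{proof}
Taking a countable pure submodule of a product, we find a countable $M\in\D$ and $a\in\phi(M)$ with $ar_n\notin\psi_{n+1}(M)$ for all $n$. For $\varepsilon\in2^\omega$ put
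\[t_{\varepsilon,n}:=\sum_{i<n}\varepsilon(i)r_i\qquad\text{and}\qquad\theta_\varepsilon(v):=\exists w\bigwedge_n\psi_n(w-vt_{\varepsilon,n}).\]
Fix Skolem functions on $M$ for the pp formulae. For a sequence $\bar\varepsilon=(\varepsilon_j)_j$, take the least submodule of $M^\omega$ which is closed under these functions, applied coordinatewise, and contains $M^{(\omega)}$, the constant sequence $a$ and all the sequences $(at_{\varepsilon_j,n})_n$. Its image $N(\bar\varepsilon)$ in $M^\omega/M^{(\omega)}$ is a countable pure submodule, so it lies in $\D$. By construction $a\in\theta_{\varepsilon_j}(N(\bar\varepsilon))$ for all $j$.

No element of $N(\bar\varepsilon)$ witnesses both $\theta_\varepsilon(a)$ and $\theta_{\varepsilon'}(a)$ with $\varepsilon\neq\varepsilon'$. For if $\varepsilon$ and $\varepsilon'$ first differ at $n$, subtracting would give $ar_n\in\psi_{n+1}(M)$. So the Borel set of pairs $(\varepsilon,\bar\varepsilon)$ with $a\in\theta_\varepsilon(N(\bar\varepsilon))$ has countable sections over each $\bar\varepsilon$, and is meagre. Hence there is a sequence $(\varepsilon_j)_j$ such that $a\notin\theta_{\varepsilon_i}(N((\varepsilon_j)_{j\neq i}))$ for all $i$. This is an independent family.
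\end{proof}

Suppose that $\psi_0(R)\supsetneq\psi_1(R)\supsetneq\cdots$ and choose $r_n\in\psi_n(R)\setminus\psi_{n+1}(R)$. Then $Mr_n\subseteq\psi_n(M)$ for every module $M$. So \ref{chain}, with $\phi$ the formula $v=v$, and \ref{theories} show that the theory of $R^{(\omega)}$ is Borel complete. This is \cite[1.2]{LU2}.

\section{Modules over Pr\"ufer domains}\label{SPrufer}
\noindent
Throughout this section $R$ is a countable Pr\"ufer domain, and $M[b]$ is the subgroup of $M$ killed by $b$. We use three facts from \cite{G}, where $N$ is an indecomposable pure-injective module.
\begin{enumerate}
\item[(P1)] The elements of $R$ acting non-bijectively on $N$ form a prime ideal $\Att N$, so $N$ is a module over the valuation domain $R_{\Att N}$ \cite[1.7]{G}.
\item[(P2)] If $N[r]\neq0$ and $0\neq x\in N$ then there is $s\in R$ with $xs\neq0$ and $xsr=0$ \cite[2.10, 7.6]{G}.
\item[(P3)] Over a valuation domain, every pp-definable subgroup of a module $M$ is a finite sum of subgroups $Mc\cap M[d]$ \cite[2.4]{G}.
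\end{enumerate}
If $\D$ is narrow then \ref{chain}, applied to a subsequence, gives the following.
\begin{enumerate}
\item[$(*)$] For $M\in\D$, a pp-definable subgroup $X\subseteq M$ and $r_1,r_2,\ldots\in R$, the chain $Xr_1\cdots r_n$ is eventually constant.
\end{enumerate}
When $M$ is a module over a localisation of $R$, the $r_n$ may be taken from that localisation.

\begin{lemma}\label{nil}
Let $\D$ be narrow and let $N\in\D$ be indecomposable pure-injective. Every $r\in\Att N$ acts locally nilpotently on $N$.
\end{lemma}
\begin{proof}
Suppose that $xr^n\neq0$ for all $n$. If $r$ acts injectively then it does not act surjectively, so the chain $Nr^n$ is strictly descending, contrary to $(*)$. So, by (P2), there is $s$ with $xs\neq0$ and $xsr=0$. In $R_{\Att N}$, $sr$ does not divide $r^{n+1}$, and so $r^n$ divides $s$. Let $X:=N[sr]$. Then $s/r^n$ kills $Xr^{n+1}$ but does not kill $xr^n\in Xr^n$. This again contradicts $(*)$.
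\end{proof}

\begin{lemma}\label{local}
Let $\D$ be narrow, $\p$ a prime ideal and $M\in\D$ an $R_\p$-module on which every element of $\p$ acts locally nilpotently. Then $M$ has the descending chain condition on pp-definable subgroups.
\end{lemma}
\begin{proof}
The subgroups $Mc$ form a chain, which is well-ordered by $(*)$. If the chain of subgroups $M[d]$ is also well-ordered then the subgroups $Mc\cap M[d]$ are well-quasi-ordered by inclusion. The result then follows from (P3) and Higman's lemma.

So suppose that $M[b_0]\supsetneq M[b_1]\supsetneq\cdots$. Then $d_n:=b_n/b_{n+1}\in\p R_\p$ for all $n$. Choose $x\in M$ with $xb_1\neq0$. Each $d\in\p R_\p$ has a power which kills $x$. That power cannot divide $b_1$, so it is a multiple of $b_1$. Hence $d$ acts nilpotently on $X:=M[b_1]$.

For $n\geq2$ put $c_n:=b_2/b_n$. Since $c_n$ divides $b_2$ and $Xb_2\neq0$, we have $Xc_n\neq0$. By nilpotence, $Xc_{n+1}=Xc_nd_n\subsetneq Xc_n$. This contradicts $(*)$.
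\end{proof}

\begin{theorem}\label{prufer}
A definable subcategory $\D$ over a countable Pr\"ufer domain is Borel complete if and only if it fails the descending chain condition on pp-$1$-formulae.
\end{theorem}
\begin{proof}
If the chain condition holds then it holds in any number of variables. By induction, every $\sigma$-pp formula is then equivalent on $\D$ to a pp formula. An independent family would give the strictly descending chain $\theta_0\wedge\cdots\wedge\theta_n$, so $\D$ is narrow.

Conversely, suppose that $\D$ is narrow and $\phi_0>\phi_1>\cdots$ on $\D$. Choose indecomposable pure-injectives $N_n\in\D$ and $x_n\in\phi_n(N_n)\setminus\phi_{n+1}(N_n)$, and let $\p_n:=\Att N_n$. By Ramsey's theorem we may pass to a subsequence, intersecting no further formulae but retaining the chosen pairs, on which one of the three cases below holds.

In the last two cases we find pp formulae $\chi_n$ with $\chi_n(N_n)=0$ and $x_j\in\chi_n(N_j)$ for all $j<n$. Let $\phi'_n$ be the lower formula of the pair chosen for $x_n$, so that $x_j$ satisfies $\phi'_n$ for $j>n$ and $x_n$ does not. Then the formulae $\chi_n+\phi'_n$ and the elements $x_n$ form an independent family, which is a contradiction.

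\smallskip\noindent
\textbf{Case 1:} The $\p_n$ are all equal. Then $\bigoplus_nN_n$ contradicts \ref{nil} and \ref{local}.

\smallskip\noindent
\textbf{Case 2:} $\p_j\nsubseteq\p_n$ whenever $j<n$. By \ref{nil}, each $x_j$ with $j<n$ is killed by an element of $\p_j\setminus\p_n$. The product $r$ of these elements acts bijectively on $N_n$. Let $\chi_n$ be $vr=0$.

\smallskip\noindent
\textbf{Case 3:} The $\p_n$ are strictly ascending. For $n\geq2$ choose $r\in\p_{n-1}\setminus\p_{n-2}$ and $d\in\p_n\setminus\p_{n-1}$. Every power of $d$ divides $r$ in $R_{\p_n}$, so $N_nr=0$ by \ref{nil}. Moreover $r$ acts bijectively on $N_j$ for $j\leq n-2$. Keep only the even indices $n\geq2$ and let $\chi_n$ be $r|v$.

\smallskip
The theorem now follows from \ref{main}.
\end{proof}

\begin{cor}\label{unsuperstable}
Every unsuperstable complete theory $T$ of modules over a countable Pr\"ufer domain is Borel complete.
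\end{cor}
\begin{proof}
By \cite[\S2]{Z}, $T$ has a descending chain of pp-definable subgroups, each of infinite index in the one before. Let $M_0\prec M_1$ be models of $T$, with $M_1$ being $|M_0|^+$-saturated. Then $M_1/M_0\in\U(T)$ and the chain is strictly descending on $M_1/M_0$. Apply \ref{prufer}, \ref{main} and \ref{theories}.
\end{proof}

Let $R$ and $S$ be countable Pr\"ufer domains with isomorphic value groups. Gregory's transfer theorem \cite[2.17]{G} gives a homeomorphism of their Ziegler spectra which is compatible with an isomorphism of their lattices of pp-$1$-formulae. By \ref{prufer}, the resulting bijection between definable subcategories preserves and reflects Borel completeness.

\section{A narrow subcategory without the chain condition}\label{SExample}
\noindent
Let $k$ be a countable field and $R:=k[g_q\mid q\in\mathbb Q]/(g_qg_{q'}\mid q,q'\in\mathbb Q)$. Let $\D$ be the class of modules $M$ such that $M[g_q]\subseteq M[g_{q'}]$ whenever $q<q'$, and such that the sum of the subspaces $Mg_q$ is direct. This is a definable subcategory. For each upward closed $I\subseteq\mathbb Q$ it contains the module $R_I:=R/(g_q\mid q\in I)$, so it fails the descending chain condition.

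\begin{proposition}
Isomorphism on $\D$ is Borel bireducible with $=^+$. In particular, $\D$ is narrow.
\end{proposition}
\begin{proof}
Let $M\in\D$ be countable and let $M^0:=\bigcap_qM[g_q]$. For $v\in M/M^0$ put $I(v):=\{q\mid vg_q=0\}$. These sets form a chain and take finitely many values on each finite-dimensional subspace.

Call a linearly independent subset of $M/M^0$ adapted if, for every $q$, its members not killed by $g_q$ have linearly independent images under $g_q$. Given a finite adapted set with span $W$ and a vector $v\notin W$, we may adjoin an element $v'\in v+W$ with $I(v')$ maximal and the set stays adapted. So $M/M^0$ has an adapted basis.

Lift this basis to elements $v_i\in M$. The sum of the modules $v_iR\cong R_{I(v_i)}$ is direct, and has a complement inside $M^0$ which is a sum of copies of $k=R_{\mathbb Q}$. Thus $M$ is a direct sum of modules $R_I$, and this decomposition is found in a Borel way.

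The $R_I$ are pairwise non-isomorphic and have local endomorphism rings. By Azumaya's theorem, countable modules in $\D$ are classified by countable sets of upward closed subsets of $\mathbb Q$ with multiplicities, and all such sets occur. This proves the first statement. The second follows from \ref{main}.
\end{proof}

\begin{thebibliography}{HKL98}

\bibitem[FS89]{FS} H. Friedman and L. Stanley, \emph{A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic 54 (1989), 894--914.

\bibitem[Gre22]{G} L. Gregory, \emph{Dimensions on lattice ordered abelian groups and model theory of modules over Pr\"ufer domains}, arXiv:2202.08339.

\bibitem[Her97]{Her} I. Herzog, \emph{The Ziegler spectrum of a locally coherent Grothendieck category}, Proc. London Math. Soc. 74 (1997), 503--558.

\bibitem[Hjo00]{Hj} G. Hjorth, \emph{Classification and orbit equivalence relations}, Math. Surveys Monogr. 75, Amer. Math. Soc., 2000.

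\bibitem[HKL98]{HKL} G. Hjorth, A. S. Kechris and A. Louveau, \emph{Borel equivalence relations induced by actions of the symmetric group}, Ann. Pure Appl. Logic 92 (1998), 63--112.

\bibitem[KM51]{KM} I. Kaplansky and G. W. Mackey, \emph{A generalization of Ulm's theorem}, Summa Brasil. Math. 2 (1951), 195--202.

\bibitem[Kec95]{Kec} A. S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem[Kra97]{Kr} H. Krause, \emph{The spectrum of a locally coherent category}, J. Pure Appl. Algebra 114 (1997), 259--271.

\bibitem[LU22]{LU1} M. C. Laskowski and D. S. Ulrich, \emph{Borel complexity of modules}, arXiv:2209.06898.

\bibitem[LU26]{LU2} M. C. Laskowski and D. S. Ulrich, \emph{Borel completeness of $R$-modules when $R$ fails the DCC on pp-definable subgroups}, arXiv:2608.24737.

\bibitem[PS24]{PS} G. Paolini and S. Shelah, \emph{Torsion-free abelian groups are Borel complete}, Ann. of Math. 199 (2024), 1051--1124.

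\bibitem[Pre09]{PSL} M. Prest, \emph{Purity, spectra and localisation}, Cambridge University Press, 2009.

\bibitem[Pun00]{Pun} V. Puninskaya, \emph{Vaught's conjecture for modules over a serial ring}, J. Symbolic Logic 65 (2000), 155--163.

\bibitem[Sha21]{Sha} A. Shani, \emph{Borel reducibility and symmetric models}, Trans. Amer. Math. Soc. 374 (2021), 453--485.

\bibitem[She12]{She} S. Shelah, \emph{Modules and infinitary logics}, in Groups and model theory, Contemp. Math. 576, Amer. Math. Soc., 2012.

\bibitem[Zie84]{Z} M. Ziegler, \emph{Model theory of modules}, Ann. Pure Appl. Logic 26 (1984), 149--213.

\end{thebibliography}

\end{document}
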